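\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\edge}[1]{\stackrel{#1}{\rightarrow}}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\title{Sums of sequential series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A series is sequential if a deterministic weighted automaton recognizes it, and finitely sequential if it is a finite sum of sequential series. We prove that finite sequentiality is decidable for weighted automata over a number field, and that the least number of summands is computable. We also decide whether such an automaton is equivalent to a reversible one. Over an arbitrary field, we characterize both properties on the minimal representation. We show that a finitely sequential series of rank $n$ needs at most $2^{n-1}$ summands, and that this bound is attained.
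\end{abstract}

\tableofcontents

\section{Introduction}
A series with coefficients in a field is sequential if it is recognized by a deterministic weighted automaton. It is finitely sequential if it is a finite sum of sequential series, and the least number of terms in such a sum is its degree of sequentiality. Finitely sequential series are thus recognized by automata with deterministic transitions and several initial states. When the transitions can be made deterministic in both directions, the series is called reversible.

Whether one can decide that a rational series over a field is sequential was asked in~\cite{LS}. Bell and Smertnig~\cite{BS1,BS2} gave an algorithm for number fields. Complexity bounds followed in~\cite{BLR,JMP}, and Guttenberg, Lhote, Shirmohammadi and Worrell~\cite{GLSW} have recently reached polynomial space over $\Q$. These results concern the degree one.

Larger degrees have been studied for transducers~\cite{CS}, for finitely ambiguous max-plus automata~\cite{Bala}, and for automata over groups whose output is the set of weights of the successful paths~\cite{DJRV}. The criteria of these papers are patterns of paths in a given automaton. Over a field, where the class is considered in~\cite{Kos}, the weights of different paths may cancel. Moreover, the summands need not lie in the space spanned by the residuals of the series. Puch and Smertnig~\cite{PS} treat the automata whose transition matrices are all invertible, by describing the linear groups which come from monomial representations. They leave the case of singular matrices open, and observe that an infinite set of idempotents is an obstruction there. Kostol\'anyi and Ravinger~\cite{KR} introduce reversible weighted automata and decide reversibility over locally finite commutative rings. For general automata over $\Q$, we know of no earlier algorithm for finite sequentiality, for reversibility, or even for being a sum of two sequential series.

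Our main result (Theorem~\ref{theoremDecidable}) solves these problems. Over a number field, the degree of sequentiality of a rational series is computable, whether it is finite or not, and reversibility is decidable. The structure theorems from which it follows hold over every field.

Section~\ref{sectionPreliminaries} fixes the notation for series, automata and eventual ranges.

In Section~\ref{sectionFS}, we show that a series is finitely sequential if and only if its minimal representation has finitely many eventual ranges, each carrying a virtually diagonalizable group (Theorem~\ref{theoremFS}). The construction yields at most $2^{n-1}$ summands for a series of rank $n$.

In Section~\ref{sectionReversible}, we refine this construction to characterize reversible series (Theorem~\ref{theoremReversible}). This describes the subquotients of monomial representations of a free monoid, and extends to weighted automata a theorem of Ash~\cite{Ash} on finite monoids.

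In Section~\ref{sectionDegree}, we prove that a finite degree of sequentiality equals the largest number of leaves of certain trees of series (Theorem~\ref{theoremDegree}). We show that the bound $2^{n-1}$ is attained, and we derive the main result. Our algorithm comes with no upper bound on its complexity. We prove that comparing the degree with a given integer is PSPACE-hard (Proposition~\ref{propositionHard}).

\section{Preliminaries}\label{sectionPreliminaries}
Throughout, $A$ is a finite alphabet and $K$ is a commutative field. The standard facts on rational series used below can be found in~\cite{BR}.

\subsection{Words}
The empty word is written $\varepsilon$. A set of words is \emph{factorial} if it contains the factors of its elements. An infinite word is \emph{uniformly recurrent} if each of its factors occurs in it infinitely often with bounded gaps. Every infinite factorial subset of $A^*$ contains all the factors of some uniformly recurrent word (see~\cite{dLV}).

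\subsection{Modules and formal series}
A \emph{module} is a finite dimensional $K$-vector space $V$ with a right action $v\mapsto vw$ of $A^*$ by linear maps. We use the same symbol for a word and for the endomorphism that it defines. All endomorphisms act on the right. A \emph{subquotient} of $V$ is a module isomorphic to $U/W$, where $W\subset U$ are submodules of $V$. A module is \emph{simple} if it is nonzero and has no submodule other than $0$ and itself.

A \emph{series} is a map $\sigma:A^*\to K$. Its \emph{residual} by a word $u$ is the series $\sigma\cdot u:w\mapsto\sigma(uw)$. The series is \emph{rational} if its residuals span a space $V_\sigma$ of finite dimension. This dimension is the \emph{rank} of $\sigma$, and the module $V_\sigma$ is its minimal representation.

A \emph{coefficient} of a module $V$ is a series $w\mapsto\gamma(vw)$, where $v\in V$ and $\gamma$ is a linear form on $V$. A rational series $\sigma$ is a coefficient of $V_\sigma$.

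\subsection{Weighted automata}
An \emph{automaton} with a finite set of states $Q$ consists of a row vector $\lambda$, a morphism $\mu:A^*\to K^{Q\times Q}$ and a column vector $\gamma$. It recognizes the series $w\mapsto\lambda\mu(w)\gamma$. There is an edge $p\edge{a}q$ when the weight $\mu(a)_{p,q}$ is nonzero, and $q$ is initial when $\lambda_q\ne0$. The morphism $\mu$ makes $K^Q$ a module.

If the automaton recognizes $\sigma$, then $V_\sigma$ is a subquotient of $K^Q$. Indeed, the map sending $v\in K^Q$ to the series $w\mapsto v\mu(w)\gamma$ commutes with the action of $A^*$, and its image contains $V_\sigma$.

The module $K^Q$ is \emph{row-monomial} if each $\mu(a)$ has at most one nonzero entry in every row. It is \emph{monomial} if this also holds for every column. In both cases, the matrices may be singular. An automaton is \emph{sequential} if its module is row-monomial and it has at most one initial state. It is \emph{reversible} if its module is monomial. This is the definition of~\cite{KR}, which follows that of Pin~\cite{Pin} for languages.

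A series is sequential, or reversible, if an automaton of that kind recognizes it. The \emph{degree of sequentiality} $s(\sigma)$ is the least $k\ge0$ such that $\sigma$ is a sum of $k$ sequential series, with $s(\sigma)=\infty$ if there is none. The series is \emph{finitely sequential} if $s(\sigma)<\infty$. Equivalently, it is a coefficient of a row-monomial module.

Over a number field, one can compute $V_\sigma$ from any automaton recognizing $\sigma$, and one can decide whether two automata recognize the same series.

\subsection{Eventual ranges}
Let $V$ be a module of dimension $n\ge1$ and let $x$ be a word. The \emph{eventual range} of $x$ is the subspace $R_x=Vx^n$. By Fitting's lemma, $V=R_x\oplus\ker x^n$ and $x$ acts bijectively on $R_x$. We write $e_x$ for the projection onto $R_x$ along $\ker x^n$, and we set
\[
\RR=\{R_x\mid x\in A^*\},\qquad \E=\{e_x\mid x\in A^*\}.
\]
In particular $V=R_\varepsilon\in\RR$. The projection $e_x$ is a polynomial in $x$. It induces on each subquotient of $V$ the projection attached to $x$ in this subquotient. For a submodule $U$, we have
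\begin{equation}\label{eqRange}
R_x\cap U=Ux^n=Ue_x.
\end{equation}
If a subspace $X$ satisfies $Xy=X$, then $X\subset R_y$. Equality holds if, in addition, $Vy\subset X$.

The \emph{class} $[R]$ of a subspace $R$ is the set of subspaces $Ru$ such that $Ruu'=R$ for some word $u'$. It is the strongly connected component of $R$ for the action of $A^*$ on subspaces, and all its elements have the same dimension. The \emph{group} of $R$ is the subgroup $G_R$ of $\GL(R)$ generated by the restrictions of the words $u$ such that $Ru=R$.

A linear group $G$ is \emph{virtually diagonalizable} if some subgroup of finite index is diagonal in a suitable basis over $K$. Every $G$-stable subspace is then spanned by common eigenvectors of this subgroup. It is therefore spanned by lines with a finite $G$-orbit.

We use two classical theorems, both valid over every field. By \emph{Levitzki's theorem}, in a semigroup of nilpotent endomorphisms of a space of dimension $d$, every product of $d$ elements is zero~\cite{RaRo}. By \emph{Schur's theorem}, a finitely generated linear group whose elements all have finite order is finite~\cite[\S9]{Lam}.

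\section{Finitely sequential series}\label{sectionFS}
In this section, we attach a deterministic automaton to each simple factor of a module satisfying two finiteness conditions. We then connect these automata to characterize finitely sequential series.

\subsection{Simple factors}\label{sectionSimple}
We begin with an observation on classes.

\begin{proposition}\label{propositionClass}
Assume that $\RR$ is finite. Let $R\in\RR$ and let $\ell\subset R$ be a line with a finite $G_R$-orbit. Then there are finitely many pairs $(Ru,\ell u)$ with $u\in A^*$ and $Ru\in[R]$.
\end{proposition}
\begin{proof}
Let $R=R_x$ and suppose that $Ruu'=R$. The word $y=u'x^nu$ satisfies $Vy\subset Ru$ and $Ruy=Ru$, so that $Ru=R_y$. Thus $[R]\subset\RR$ is finite.

For $R'\in[R]$, fix a word $t$ with $R't=R$. If $Ru=R'$, then $\ell ut$ lies in the $G_R$-orbit of $\ell$. Since $t$ is injective on $R'$, this leaves finitely many values for $\ell u$.
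\end{proof}

The next statement says that a simple factor is annihilated as soon as one leaves a suitable class. For finite monoids, this is the theory of the apex of a simple module (see~\cite{Steinberg}). The spanning of a simple module by one strongly connected orbit is used in~\cite{DPRRR} to decompose completely reducible series with finitely many values. Here the monoid may be infinite and the module need not be completely reducible.

\begin{proposition}\label{propositionApex}
Let $W\subset U$ be submodules of $V$ such that $U/W$ is simple. Let $R\in\RR$ be of least dimension subject to $R\cap U\not\subset W$. If a word $u$ satisfies $Ru\notin[R]$, then $(R\cap U)u\subset W$.
\end{proposition}
\begin{proof}
Such an $R$ exists since $V\in\RR$. Write $R=R_x$. Replacing $x$ by $x^n$, we have $R=Vx$ and $R\cap U=Ux$. Suppose that $Uxu\not\subset W$.

Let $I$ be the linear span of the endomorphisms of $U/W$ defined by the words of the semigroup $xuA^*$. The subspace $(U/W)I$ is a nonzero submodule, so it is $U/W$. Hence no power of $I$ is zero. By Levitzki's theorem, some word $xuu'$ is not nilpotent on $U/W$. Neither is its conjugate $y=uu'x$.

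By Equation~\eqref{eqRange}, this means that $R_y\cap U\not\subset W$. Since $R_y\subset Vx=R$, the minimality of $R$ gives $R_y=R$. Thus $Ruu'x=R$ and $Ru\in[R]$.
\end{proof}

Assume now that $\RR$ is finite and that $G_R$ is virtually diagonalizable, with $U,W,R$ as in Proposition~\ref{propositionApex}. The subspace $R\cap U$ is $G_R$-stable. It therefore contains a line $\ell\not\subset W$ with a finite $G_R$-orbit. For any such line, the set
\begin{equation}\label{eqQ}
Q=\{(Ru,\ell u)\mid u\in A^*,\ Ru\in[R]\}
\end{equation}
is finite by Proposition~\ref{propositionClass}. We write its elements $q=(R_q,\ell_q)$, and we fix a vector $v_q$ spanning $\ell_q$.

For a letter $a$, we set $q\cdot a=(R_qa,\ell_qa)$ if $R_qa\in[R]$. Otherwise $q\cdot a$ is undefined and the pair $(q,a)$ is called an \emph{exit}. The following properties hold.
\begin{enumerate}
\item[(a)] If $q\cdot a$ is defined, then $v_qa$ is a nonzero multiple of $v_{q\cdot a}$.
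\item[(b)] If $(q,a)$ is an exit, then $v_qa\in W$.
\item[(c)] The vectors $v_q$ lie in $U$ and span $U$ modulo $W$.
\end{enumerate}
The first one is clear, and the second one follows from Proposition~\ref{propositionApex}. For the third one, the lines $\ell u$ with $u\in A^*$ span $U$ modulo $W$ because $U/W$ is simple, and those with $Ru\notin[R]$ are contained in $W$.

\subsection{A characterization of finitely sequential series}

\begin{theorem}\label{theoremFS}
For a module $V$ of dimension $n\ge1$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] Every coefficient of $V$ is finitely sequential.
\item[\rm(ii)] $V$ is a subquotient of a row-monomial module.
\item[\rm(iii)] The set $\RR$ is finite, and $G_R$ is virtually diagonalizable for every $R\in\RR$.
\end{enumerate}
When they hold, every coefficient of $V$ is a sum of at most $2^{n-1}$ sequential series.
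\end{theorem}
\begin{proof}
(i) implies (ii). Choose a basis $(v_i)$ of $V$ and a basis $(\gamma_j)$ of its dual, and set $\sigma_{ij}(w)=\gamma_j(v_iw)$. Sending $v$ to the tuple of series $w\mapsto\gamma_j(vw)$ embeds $V$ in $\bigoplus_j\sum_iV_{\sigma_{ij}}$. Each $V_{\sigma_{ij}}$ is a subquotient of a row-monomial module, and this property passes to direct sums, submodules and quotients.

\medskip
(ii) implies (iii). Let $V=U/W$, where $W\subset U$ are submodules of a row-monomial module $P$. For every word $x$, the space $Px$ is spanned by a subset of the distinguished basis. Thus $P$ has finitely many eventual ranges. By Equation~\eqref{eqRange}, so has $U$, and hence so has $V$.

Let $R=R_x$ be an eventual range of $V$. Among the words $z$ such that $Vz=Rz=R$, of which $x^n$ is one, choose $z$ so that $C=Pz$ has least dimension. If $Ru=R$, then $zuz$ is also such a word, and $Pzuz\subset C$. Hence $Cuz=C$, and $uz$ acts on $C$ by an invertible monomial matrix. These matrices generate a group $H$ in which the diagonal matrices form a subgroup of finite index.

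The subspaces $C\cap U$ and $C\cap W$ are $H$-stable. Taking $u=\varepsilon$, we get $C\cap U=(C\cap U)z\subset Uz\subset C\cap U$. Thus $C\cap U=Uz$ projects onto $R$. It follows that $H$ acts on $R$ as a virtually diagonalizable group. This group contains the restrictions of $z$ and of all the words $uz$ above, so it contains $G_R$.

\medskip
(iii) implies (i) and the bound. Take a composition series
\[
0=V_0\subset V_1\subset\cdots\subset V_m=V,\qquad d_i=\dim V_i/V_{i-1}.
\]
Let $Q_i$ be a set defined by Equation~\eqref{eqQ} for the factor $V_i/V_{i-1}$. We regard the sets $Q_i$ as disjoint. By (c), there is a subset $B_i\subset Q_i$ with $d_i$ elements whose vectors form a basis of $V_i$ modulo $V_{i-1}$. The vectors $v_b$ for $b\in B=B_1\cup\cdots\cup B_m$ form a basis of $V$. By (a) and (b), for $q\in Q_i$ and $a\in A$, we may write
\begin{equation}\label{eqTransitions}
v_qa=\begin{cases}
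c(q,a)\,v_{q\cdot a}&\text{if $q\cdot a$ is defined,}\\[2pt]
\sum_{b\in B_1\cup\cdots\cup B_{i-1}}c(q,a,b)\,v_b&\text{if $(q,a)$ is an exit.}
\end{cases}
\end{equation}

Let $\sigma(w)=\gamma(vw)$ be a coefficient of $V$, with $v=\sum_{b\in B}\lambda_bv_b$. Let $\B$ be the automaton on $Q_1\cup\cdots\cup Q_m$ whose edges have the weights given by Equation~\eqref{eqTransitions}, with initial weights $\lambda_b$ on $B$ and terminal weights $\gamma(v_q)$. The map $q\mapsto v_q$ extends to a morphism of modules, so $\B$ recognizes $\sigma$.

A \emph{chain} is a nonempty sequence $\beta=(b_1,\ldots,b_t)$ with $b_j\in B_{i_j}$ and $i_1>\cdots>i_t$. A path of $\B$ starting in $B$ determines a chain, formed of its origin and of the states reached by its successive exits. Thus $\sigma=\sum_\beta\sigma_\beta$, where $\sigma_\beta$ is the contribution of the paths with chain $\beta$.

We define an automaton $\A_\beta$ recognizing $\sigma_\beta$. For $1\le j\le t$, its states of level $j$ are the pairs $(h,q)$, where $q\in Q_{i_j}$ and $h$ is a sequence formed of one exit of each of $Q_{i_1},\ldots,Q_{i_{j-1}}$. The edges leaving such a state are
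\begin{align*}
(h,q)&\edge{a}(h,\,q\cdot a)&&\text{of weight $c(q,a)$, if $q\cdot a$ is defined,}\\
(h,q)&\edge{a}(h(q,a),\,b_{j+1})&&\text{of weight $c(q,a,b_{j+1})$, if $(q,a)$ is an exit and $j<t$.}
\end{align*}
Edges of weight zero are omitted. The state $b_1$ of level $1$ has initial weight $\lambda_{b_1}$, and the states $(h,q)$ of level $t$ have terminal weight $\gamma(v_q)$. All other initial and terminal weights are zero. The paths of $\A_\beta$ from $b_1$ to level $t$ correspond bijectively, with their labels and weights, to the paths of $\B$ with chain $\beta$. The automaton $\A_\beta$ is sequential, and this proves (i).

Finally, fix $b_0\in B_1$. If $\beta$ does not end in $B_1$, then $\beta b_0$ is a chain, and $\A_{\beta b_0}$ is obtained from $\A_\beta$ by adding one level. Keeping the terminal weights of both automata, we recognize $\sigma_\beta+\sigma_{\beta b_0}$ with the edges of $\A_{\beta b_0}$. It is thus enough to have one automaton for each chain ending in $B_1$. The number of these chains is
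\[
d_1\prod_{i=2}^m(1+d_i)\le2^{d_1-1}\prod_{i=2}^m2^{d_i}=2^{n-1}.\qedhere
\]
\end{proof}

If $\sigma$ is finitely sequential, then $V_\sigma$ satisfies (ii). Since $\sigma$ is a coefficient of $V_\sigma$, we obtain the following statement.

\begin{corollary}\label{corollaryFS}
A rational series $\sigma$ of rank $n\ge1$ is finitely sequential if and only if $V_\sigma$ satisfies condition {\rm(iii)} of Theorem~\ref{theoremFS}. In this case $s(\sigma)\le2^{n-1}$.
\end{corollary}

The two examples below show that neither half of condition (iii) implies the other.

\begin{example}\label{exampleLastB}
Let $K=\Q$ and $A=\{a,b\}$. Let $\sigma(w)=2^j$, where $j$ counts the letters $a$ of $w$ which have a letter $b$ somewhere to their right. Let $\eta$ be the characteristic series of $a^*$ and let $\tau=\sigma-\eta$. Then $(\tau,\eta)$ is a basis of $V_\sigma$, and
\[
\tau\cdot a=2\tau,\qquad\eta\cdot a=\eta,\qquad\tau\cdot b=\tau+\eta,\qquad\eta\cdot b=0.
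\]
The group of the whole space is generated by the diagonal map $a$, and the other eventual ranges are lines. All the groups are therefore diagonalizable. But the eventual range of $ba^j$ is spanned by $2^j\tau+\eta$. Hence $\RR$ is infinite and $\sigma$ is not finitely sequential.
\end{example}

\begin{example}\label{exampleLength}
Let $K=\Q$, $A=\{a\}$ and $\sigma(a^j)=j$. The only eventual range is $V_\sigma$. Its group is generated by a unipotent matrix of infinite order, so $\sigma$ is not finitely sequential.
\end{example}

\section{Reversible series}\label{sectionReversible}
In this section, we show that the automata $\A_\beta$ can be made reversible when the projections $e_x$ commute. Joining reversible components by single edges is the method of Ash~\cite{Ash} for finite monoids. In the weighted case, we choose the vectors $v_q$ so that every edge which would spoil reversibility has weight zero.

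\subsection{Commuting projections}
Let $V$ be a module of dimension $n\ge1$ such that the elements of $\E$ commute. They are simultaneously diagonalizable, so $\E$ and $\RR$ have at most $2^n$ elements. Two commuting projections with the same range, or with the same kernel, are equal.

The first statement shows that $\E$ is closed under product.

\begin{proposition}\label{propositionProduct}
For all words $x,y$, there is an integer $j\ge1$ such that $e_xe_y=e_{x^jy^j}$.
\end{proposition}
\begin{proof}
Set $e=e_x$, $f=e_y$ and $r=\rank(ef)$. For $j\ge n$, the projection $g_j=e_{x^jy^j}$ vanishes on $\ker e$ and has its range in $Vf$. Thus $g_j=eg_jf=g_jef$. It is therefore enough to find $j\ge n$ with $\rank(g_j)\ge r$.

The endomorphisms $X=xe+1-e$ and $Y=yf+1-f$ are invertible. Set
\[
t_j=\tr\Lambda^r(X^jeY^jf).
\]
This is a linear function of $Z^j$, where $Z=\Lambda^rX\otimes\Lambda^rY$. Since $Z$ is invertible, $Z^0$ is a linear combination of the powers $Z^j$ with $j\ge n$. As $t_0=1$, we have $t_j\ne0$ for some $j\ge n$. For this $j$, we have $X^jeY^jf=x^jy^j$, and $t_j$ is the $r$-th elementary symmetric function of its eigenvalues. Hence $x^jy^j$ has at least $r$ nonzero eigenvalues, counted with multiplicity. This means that $\rank(g_j)\ge r$.
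\end{proof}

For $e,f\in\E$ and a word $u$, we write $e\edge{u}f$ if $e=e_{uz}$ and $f=e_{zu}$ for some word $z$. We also set
\[
V(e)=\{v\in Ve\mid vg=0\text{ for all $g\in\E$ with $\rank g<\rank e$}\}.
\]
For $v\in V(e)$ and any $g\in\E$, we have $vg=v(eg)$ and $eg\in\E$. Therefore
\begin{equation}\label{eqAtom}
vg=\begin{cases}v&\text{if $eg=e$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{propositionEdges}
Let $e,e',f,g\in\E$ and $u\in A^*$.
\begin{enumerate}
\item[\rm(1)] If $e\edge{u}f$, then $eu=uf$, and $u$ maps $Ve$ bijectively onto $Vf$.
\item[\rm(2)] If $e\edge{u}f$ and $e'\edge{u}f$, then $e=e'$.
\item[\rm(3)] If $Veu\in[Ve]$, then $Veu$ is the range of some $f\in\E$, and $e\edge{u}f$.
\item[\rm(4)] If $g\edge{u}f$ and $eg=e$, then $Veu\in[Ve]$.
\item[\rm(5)] If $e\edge{u}f$, then $V(e)u\subset V(f)$.
\end{enumerate}
\end{proposition}
\begin{proof}
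(1) Since $(uz)u=u(zu)$, the map $u$ sends the two summands of the Fitting decomposition of $uz$ into the corresponding summands for $zu$. This gives $eu=uf$. Moreover $u$ is injective on $R_{uz}$, and in the same way $z$ maps $R_{zu}$ injectively into $R_{uz}$. The two spaces thus have the same dimension.

(2) By (1), we have $\ker e=\ker(eu)=\ker(uf)$, and the same holds for $e'$.

(3) Let $e=e_x$ and $Veuu'=Ve$. For $z=u'x^n$, we have $R_{uz}=Ve$, whence $e_{uz}=e$. We take $f=e_{zu}$ and apply (1).

(4) Let $g=e_{uz}$ and $e=e_y$. By Proposition~\ref{propositionProduct}, $e=ge$ is the projection attached to a word $(uz)^jy^j$. This word begins with $u$ and maps $Ve$ onto itself.

(5) Let $v\in V(e)$, so that $vu\in Vf$. Let $f=e_{zu}$, and let $e_y$ have smaller rank than $f$. By Proposition~\ref{propositionProduct}, $h=e_yf$ is the projection attached to a word $y^j(zu)^j$, which has the form $tu$. Then $e_{ut}\edge{u}h$, and $\rank e_{ut}=\rank h<\rank e$. Hence $vue_y=vuh=ve_{ut}u=0$.
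\end{proof}

\subsection{A characterization of reversible series}

\begin{theorem}\label{theoremReversible}
For a module $V$ of dimension $n\ge1$, the following conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] Every coefficient of $V$ is reversible.
\item[\rm(ii)] $V$ is a subquotient of a monomial module.
\item[\rm(iii)] The projections $e_x$ commute, and $G_R$ is virtually diagonalizable for every $R\in\RR$.
\end{enumerate}
When they hold, every coefficient of $V$ is recognized by a reversible automaton with at most $2^{n-1}$ initial states.
\end{theorem}
\begin{proof}
That (i) implies (ii) is proved as in Theorem~\ref{theoremFS}.

Assume (ii). In a monomial module, both the range and the kernel of a word are spanned by vectors of the distinguished basis. The projections $e_x$ are thus diagonal, and they induce commuting projections on every subquotient. The condition on the groups follows from Theorem~\ref{theoremFS}. This proves (iii).

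Assume (iii). Since $\RR$ is finite, the construction of Theorem~\ref{theoremFS} applies. We first specify the choice of the line $\ell$ in Section~\ref{sectionSimple}. Let $U/W$ be a factor of the composition series, and let $R=Ve$ be as in Proposition~\ref{propositionApex}, with $e\in\E$. By the minimality of $R$, we have $Ug\subset W$ for all $g\in\E$ with $\rank g<\rank e$. The product of the maps $1-g$ over these $g$ sends $R\cap U$ into $V(e)\cap U$, and it is the identity modulo $W$. Hence $V(e)\cap U\not\subset W$. This subspace is $G_R$-stable by (3) and (5) of Proposition~\ref{propositionEdges}, so we may choose $\ell$ inside it.

For a state $q$, let $f_q\in\E$ be the projection with range $R_q$. Using (3) and (5) again, we obtain
\[
v_q\in V(f_q),\qquad\text{and}\qquad f_q\edge{a}f_{q\cdot a}\ \text{ whenever $q\cdot a$ is defined.}
\]

Suppose that $p\cdot a=p'\cdot a$ in some $Q_i$. By (2), we have $R_p=R_{p'}$. Since $a$ is injective on this space, $\ell_p=\ell_{p'}$ and so $p=p'$. The letters thus act injectively on each $Q_i$.

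In the automaton $\A_\beta$, the states $(h,q)$ with a given $h$ form a copy of some $Q_i$, and at most one edge enters this copy from outside. It remains to check that this edge does not share its label and its end with an edge of the copy. In other words, we have to show that $c(q,a,b)=0$ whenever $(q,a)$ is an exit and $b=p\cdot a$ for some state $p$.

In this situation $f_p\edge{a}f_b$. Since $R_qa\notin[R_q]$, assertion (4) gives $f_qf_p\ne f_q$. Then $v_qf_p=0$ by Equation~\eqref{eqAtom}, and by (1)
\[
v_q\,a\,f_b=v_q\,f_p\,a=0.
\]
Now apply $f_b$ to the expansion $v_qa=\sum_{b'}c(q,a,b')v_{b'}$. By Equation~\eqref{eqAtom}, each basis vector $v_{b'}$ is either fixed or annihilated by $f_b$, and $v_b$ is fixed. Therefore $c(q,a,b)=0$.

All the automata $\A_\beta$ are thus reversible. So is the disjoint union of the at most $2^{n-1}$ automata obtained at the end of the proof of Theorem~\ref{theoremFS}.
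\end{proof}

Comparing this result with Theorem~\ref{theoremFS}, we obtain the following criterion.

\begin{corollary}\label{corollaryReversible}
A rational series $\sigma$ is reversible if and only if it is finitely sequential and the projections $e_x$ of $V_\sigma$ commute.
\end{corollary}

The theorem of Ash~\cite{Ash} corresponds to the field with two elements. Let $M$ be a finite monoid with commuting idempotents, generated by $A$, and let $V$ be its algebra over this field. Condition (iii) holds, because the groups are finite and $e_x$ is the multiplication by the idempotent power of $x$. Monomial matrices over this field are partial injections. Condition (ii) then shows that $M$ is a quotient of a monoid of partial injections of a finite set.

\begin{example}
Let $A=\{a,b\}$, let $\sigma$ be the characteristic series of $A^*a$, and let $\delta$ be that of $\{\varepsilon\}$. The series $\sigma$ is sequential. We have $\sigma\cdot a=\sigma+\delta$, $\sigma\cdot b=\sigma$ and $\delta\cdot a=\delta\cdot b=0$. Both letters act on $V_\sigma$ as projections, and $\sigma\cdot ab\ne\sigma\cdot ba$. Thus $\sigma$ is reversible over no field.
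\end{example}

\section{The degree of sequentiality}\label{sectionDegree}
In this section, we define finite certificates for lower bounds on $s(\sigma)$. We prove that they are optimal, and we deduce the decidability results.

\subsection{Splittings}
A \emph{splitting} of a series $\tau$ is a decomposition $\tau=\tau_1+\cdots+\tau_m$ into $m\ge2$ nonzero series such that, for some word $x$,
\[
\tau_i\cdot x=\theta_i\tau_i\qquad(1\le i\le m),
\]
where the $\theta_i\in K$ are nonzero and no quotient $\theta_i/\theta_j$ with $i\ne j$ is a root of unity. Each $\tau_i$ is obtained by applying a polynomial in $x$ to $\tau$, so it belongs to $V_\tau$. A series is \emph{split} if it has a splitting.

A \emph{splitting tree} of $\sigma$ is a finite rooted tree labeled by nonzero series, whose root is labeled $\sigma$. An internal node labeled $\tau$ has either one child, labeled by a residual of $\tau$, or several children, labeled by the terms of a splitting of $\tau$. We write $\kappa(\sigma)$ for the supremum of the numbers of leaves of these trees, with $\kappa(0)=0$. By definition,
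\begin{equation}\label{eqKappa}
\kappa(\tau\cdot u)\le\kappa(\tau),\qquad\kappa(\tau_1)+\cdots+\kappa(\tau_m)\le\kappa(\tau)
\end{equation}
for every word $u$ and every splitting of $\tau$. These trees play the part of the branching twinning property of~\cite{DJRV}, but they depend only on the series.

\begin{proposition}\label{propositionLower}
For every series $\sigma$, one has $\kappa(\sigma)\le s(\sigma)$.
\end{proposition}
\begin{proof}
We have $s(\tau)\ge1$ for $\tau\ne0$, and $s(\tau\cdot u)\le s(\tau)$ because the residuals of a sequential series are sequential. By induction on the tree, it is enough to prove that $s(\tau_1)+\cdots+s(\tau_m)\le s(\tau)$ for a splitting as above.

Let $\tau=\rho_1+\cdots+\rho_k$, where each $\rho_t$ is recognized by a sequential automaton. Choose $N\ge1$ such that $x^N$ defines an idempotent partial map on the states of each of these automata. Then each $\rho_t\cdot x^N$ is zero or an eigenvector of $x^N$. We have
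\[
\sum_{i=1}^m\theta_i^N\tau_i=\sum_{t=1}^k\rho_t\cdot x^N,
\]
and the scalars $\theta_i^N$ are distinct. Eigenspaces being independent, $\theta_i^N\tau_i$ is the sum of the nonzero series $\rho_t\cdot x^N$ with eigenvalue $\theta_i^N$. Each index $t$ is used for at most one $i$, and the inequality follows.
\end{proof}

\begin{example}
In Example~\ref{exampleLastB}, the decomposition $\sigma=\tau+\eta$ is a splitting for the word $a$, and $\tau\cdot b=\sigma$. Repeating these two steps gives trees with arbitrarily many leaves. We find again that $s(\sigma)=\infty$.
\end{example}

The next example shows that the bounds of Theorems~\ref{theoremFS} and~\ref{theoremReversible} are attained.

\begin{example}\label{exampleSharp}
Let $K=\Q$ and $A=\{a,b\}$. On a space with basis $v_1,\ldots,v_n$, set
\[
v_ia=i\,v_i,\qquad v_ib=v_1+\cdots+v_{i-1},\qquad\gamma(v_i)=1.
\]
Let $\tau_i(w)=\gamma(v_iw)$ and $\sigma_i=\tau_1+\cdots+\tau_i$. Since $\tau_i(a^j)=i^j$, the series $\sigma_n$ has rank $n$. It is the sum, over the sequences $n\ge i_0>\cdots>i_t\ge1$, of the series with value $i_0^{j_0}\cdots i_t^{j_t}$ on $a^{j_0}ba^{j_1}\cdots ba^{j_t}$ and zero elsewhere. Each of these is reversible, and so is $\sigma_n$.

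For $i\ge2$, the sum defining $\sigma_i$ is a splitting for the word $a$, and $\tau_i\cdot b=\sigma_{i-1}$. Hence $\kappa(\tau_i)\ge\kappa(\tau_1)+\cdots+\kappa(\tau_{i-1})$. As $\kappa(\tau_1)\ge1$, we get $\kappa(\sigma_n)\ge2^{n-1}$. Therefore $s(\sigma_n)=2^{n-1}$.
\end{example}

\subsection{A formula for the degree}
The series of Example~\ref{exampleLength} satisfies $\kappa(\sigma)=1$ and $s(\sigma)=\infty$. A condition on the eigenvalues is thus needed for a converse of Proposition~\ref{propositionLower}. An \emph{exponent} of a module $V$ is an integer $N\ge1$ such that, for every word $x$, the endomorphism $x^N$ is diagonalizable over $K$ and no quotient of two of its distinct nonzero eigenvalues is a root of unity.

\begin{theorem}\label{theoremDegree}
A rational series $\sigma$ is finitely sequential if and only if $V_\sigma$ has an exponent and $\kappa(\sigma)$ is finite. In this case $s(\sigma)=\kappa(\sigma)$.
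\end{theorem}

For the degree one and $K=\Q$, this is another form of~\cite[Theorem 1.2]{GLSW}. We need two finiteness statements. The first one concerns groups.

\begin{proposition}\label{propositionGroup}
Let $R$ be a finite dimensional space, let $S$ be a finitely generated submonoid of $\GL(R)$, and let $N\ge1$. There is an integer $m$ such that every line fixed by $g^N$ for all $g\in S$ has at most $m$ images under $S$.
\end{proposition}
\begin{proof}
Let $G$ be the group generated by $S$. The Zariski closure $\overline S$ of $S$ in $\GL(R)$ is a monoid. For $g\in\overline S$, the decreasing sequence of closed sets $g^j\overline S$ is stationary, so $g\overline S=\overline S$. Thus $\overline S$ is a group and contains $G$.

For a line $\ell$, the condition $\ell g^N=\ell$ is a closed condition on $g$. A line as in the statement is therefore fixed by the normal subgroup $H$ of $G$ generated by all $N$-th powers. It lies in one of the common eigenspaces $F_1,\ldots,F_r$ of $H$.

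The group $G$ permutes these spaces. The subgroup $G_1$ which stabilizes each of them has finite index, so it is finitely generated. Its image in $\prod_i\PGL(F_i)$ is a linear group in which every $N$-th power is trivial. By Schur's theorem, this image is finite. Hence a subgroup of some finite index $m$ in $G$ acts by scalars on each $F_i$, and this $m$ is suitable.
\end{proof}

The second statement is proved by the method of uniformly recurrent words, which is standard in Burnside problems for semigroups (see~\cite{dLV}).

\begin{proposition}\label{propositionBounded}
Assume that $V=V_\sigma$ has an exponent. Let $F$ be the set of words $w$ for which there is $\tau\in V$ such that the series $\tau\cdot u$, for $u$ a prefix of $w$, are nonzero, not split, and pairwise nonproportional. Then $F$ is finite.
\end{proposition}
\begin{proof}
The set $F$ is factorial. If it is infinite, it contains the factors of a uniformly recurrent word $\xi$. Choose a nonempty factor $z$ of $\xi$ such that $R=Vz$ has least dimension. Cut $\xi$ at the end of each occurrence of $z$. After the first cut, this gives a sequence of nonempty words $y_1,y_2,\ldots$ belonging to a finite set $Y$, which we take to be the set of its terms.

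For $y\in Y$, the word $zy$ is a factor of $\xi$ which ends with $z$. Thus $Ry\subset R$, and $Ry=R$ by minimality. Let $N$ be an exponent of $V$, and let $m$ be given by Proposition~\ref{propositionGroup} for the monoid of restrictions to $R$ of the words of $Y^*$.

The word $zy_1\cdots y_m$ belongs to $F$. Let $\tau$ be a corresponding series and set $\rho=\tau\cdot z\in R$. For $g\in Y^*$, we have $Rg=R$, and hence $\rho\in R_g$. So $\rho$ is a sum of eigenvectors of $g^N$ for distinct nonzero eigenvalues. Since $\rho$ is not split, this sum has only one term. The line $K\rho$ is thus fixed by $g^N$ for all $g\in Y^*$, and it has at most $m$ images under $Y^*$. But the series $\rho\cdot y_1\cdots y_j$ for $0\le j\le m$ span $m+1$ distinct lines, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theoremDegree}]
Assume first that $\sigma$ is finitely sequential. Then $\kappa(\sigma)$ is finite by Proposition~\ref{propositionLower}. Let $V_\sigma$ be a subquotient of a row-monomial module $K^Q$, and let $\Gamma$ be the multiplicative group generated by the weights of the edges. Set $N_0=\Card(Q)!$. For every word $x$, the partial map defined on $Q$ by $x^{N_0}$ is idempotent. The range of $x^{N_0}$ is then spanned by basis vectors which are eigenvectors with eigenvalues in $\Gamma$. Hence $x^{N_0}$ is diagonalizable, with eigenvalues in $\Gamma\cup\{0\}$. As $\Gamma$ is finitely generated, its torsion subgroup has a finite order $t$. The integer $N_0t$ is an exponent of $K^Q$, and thus of $V_\sigma$.

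Conversely, assume that $V_\sigma$ has an exponent. We show by induction on $k$ that $s(\tau)\le k$ for every $\tau\in V_\sigma$ with $\kappa(\tau)=k$. Together with Proposition~\ref{propositionLower}, this will complete the proof. The case $k=0$ is that of the zero series, so let $k\ge1$.

Let $\rho$ be a split residual of $\tau$, with splitting $\rho=\rho_1+\cdots+\rho_m$. By Equation~\eqref{eqKappa}, the positive integers $\kappa(\rho_i)$ have a sum at most $k$. Each is thus smaller than $k$, and the induction hypothesis gives $s(\rho)\le k$. In particular, we may assume that $\tau$ itself is not split.

Let $L$ be the set of lines $K(\tau\cdot w)$, for the words $w$ such that $\tau\cdot u$ is nonzero and not split for every prefix $u$ of $w$. A shortest such word leading to a given line belongs to the set $F$ of Proposition~\ref{propositionBounded}. Hence $L$ is finite. Choose a series $\rho_\ell$ spanning each $\ell\in L$, taking $\tau$ for the line $K\tau$. For a letter $a$, the series $\rho_\ell\cdot a$ is zero, or a nonzero multiple $c\rho_{\ell'}$ with $\ell'\in L$, or split. In the last case, the previous paragraph allows us to write
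\[
\rho_\ell\cdot a=\eta_{\ell,a,1}+\cdots+\eta_{\ell,a,k},
\]
where the terms are sequential and possibly zero.

We define sequential automata $\A_1,\ldots,\A_k$. Each $\A_t$ contains a copy of $L$, with initial state $K\tau$ of weight $1$. It has an edge $\ell\edge{a}\ell'$ of weight $c$ when $\rho_\ell\cdot a=c\rho_{\ell'}$. When $\rho_\ell\cdot a$ is split, the letter $a$ leads from $\ell$ to the initial state of a separate sequential automaton for $\eta_{\ell,a,t}$, whose initial weight is moved onto this edge. The terminal weight of $\ell$ is $\rho_\ell(\varepsilon)$ in $\A_1$ and zero in the other automata.

If the path labeled $w$ stays in $L$, then $\A_1$ gives $\tau(w)$ and the other automata give zero. If it stops at a zero residual, all values are zero. Otherwise $w=uaw'$, where $u$ labels a path in $L$ with $\tau\cdot u=c\rho_\ell$, and $\rho_\ell\cdot a$ is split. Then $\A_t$ gives $c\,\eta_{\ell,a,t}(w')$, and these values add up to $\tau(w)$. Thus $s(\tau)\le k$.
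\end{proof}

\subsection{Decidability}
We can now prove the main result.

\begin{theorem}\label{theoremDecidable}
Let $K$ be a number field. Given an automaton over $K$ recognizing a series $\sigma$, one can
\begin{enumerate}
\item[\rm(i)] decide whether $\sigma$ is finitely sequential and, if it is, compute $s(\sigma)$ together with $s(\sigma)$ sequential automata whose series add up to $\sigma$;
\item[\rm(ii)] decide whether $\sigma$ is reversible and, if it is, compute a reversible automaton recognizing it.
\end{enumerate}
\end{theorem}
\begin{proof}
We compute $V_\sigma$, and we may assume that its dimension $n$ is positive. Let $d=[K:\Q]$. A quotient of two nonzero eigenvalues of a word has degree at most $dn^2$ over $\Q$. Let $N\ge n$ be a common multiple of the finitely many integers $m$ with $\varphi(m)\le dn^2$, where $\varphi$ is Euler's function. If such a quotient is a root of unity, then its $N$-th power is $1$. Consequently, $N$ is an exponent as soon as all the endomorphisms $x^N$ are diagonalizable over $K$.

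Conversely, suppose that $V_\sigma$ has an exponent $N'$, and let $x$ be a word. Since $K$ has characteristic zero, the restriction of $x$ to $R_x$ is diagonalizable over an algebraic closure. If $\theta$ is a nonzero eigenvalue of $x$, then $\theta^{N'}\in K$. Its conjugates over $K$ are thus eigenvalues of $x$ which differ from $\theta$ by roots of unity. They all have the same $N$-th power, so $\theta^N\in K$. Since $N\ge n$, it follows that $x^N$ is diagonalizable over $K$. Hence $V_\sigma$ has an exponent if and only if every $x^N$ is diagonalizable over $K$.

To prove (i), we run three enumerations in parallel.
\begin{enumerate}
\item We list the words $x$, and test whether $x^N$ is diagonalizable over $K$.
\item We list the splitting trees of $\sigma$, together with the words used at their nodes. Their labels lie in the countable space $V_\sigma$, and the conditions at each node are decidable.
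\item We list the finite tuples of sequential automata over $K$, and test whether their series add up to $\sigma$.
\end{enumerate}
We answer $s(\sigma)=\infty$ if a word fails the first test, or if a tree has more than $2^{n-1}$ leaves. We answer $s(\sigma)=k$ once we have found both a tree with $k$ leaves and a decomposition with $k$ terms. These answers are correct by Corollary~\ref{corollaryFS}, Proposition~\ref{propositionLower} and Theorem~\ref{theoremDegree}.

The procedure stops by Theorem~\ref{theoremDegree}. Indeed, if $s(\sigma)$ is finite, some tree has exactly $s(\sigma)$ leaves. If it is infinite, then either $V_\sigma$ has no exponent or the trees have unboundedly many leaves.

To prove (ii), we first apply (i) and answer negatively if $s(\sigma)=\infty$. Otherwise we search in parallel for a reversible automaton recognizing $\sigma$ and for two words $x,y$ with $e_xe_y\ne e_ye_x$ on $V_\sigma$. By Corollary~\ref{corollaryReversible}, exactly one of the two searches succeeds.
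\end{proof}

We end with a lower bound on the complexity.

\begin{proposition}\label{propositionHard}
Given an automaton over $\Q$ recognizing a series $\sigma$ and an integer $k$ in unary, deciding whether $s(\sigma)\le k$ is PSPACE-hard.
\end{proposition}
\begin{proof}
It is PSPACE-complete to decide whether languages $L_1,\ldots,L_m\subset B^*$, given by deterministic automata, have an empty intersection~\cite{Kozen}. Take two new letters $\#$ and $c$. For $u\in B^*$, set $I(u)=\{i\mid u\in L_i\}$ and
\[
\sigma(u\#c^j)=\sum_{i\in I(u)}i^j.
\]
Let $\sigma$ vanish on all other words. An automaton for $\sigma$ is obtained by adding one state to each of the given automata.

Let $r$ be the maximum of $\Card I(u)$. If $I(u)$ has at least two elements, the sum above is a splitting of $\sigma\cdot u\#$ for the word $c$. If it has one element, then $\sigma\ne0$. Thus $s(\sigma)\ge r$ by Proposition~\ref{propositionLower}. Conversely, for $1\le t\le r$, keep in the sum only the $t$-th smallest element of $I(u)$, when it exists. This defines $r$ sequential series with sum $\sigma$. Hence $s(\sigma)=r$, and the intersection is empty if and only if $s(\sigma)\le m-1$.
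\end{proof}

We do not know whether this problem belongs to PSPACE, as it does for $k=1$ by~\cite{GLSW}.

\end{document}
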